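\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\title{Extreme Analysis of Elliptic Equations with Lognormal Coefficients:\\ Sharp Tail Asymptotics in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Dirichlet problem $\nabla\cdot(e^{-\sigma\xi}\nabla v)=p$ in a bounded domain of $\R^d$, where $\xi$ is a stationary Gaussian field. Liu and Zhou obtained the tail asymptotics of $\max|\nabla v|$ for $d=1$ from the explicit solution of the equation. We obtain sharp asymptotics in every dimension. The field may be anisotropic and needs only two continuous derivatives, its covariance need not be monotone, and $p$ is any nonzero $C^2$ function. The approximation is the sum of a volume term and a boundary term, and it also gives the conditional location of the maximum. For an isotropic field and a constant force, that location concentrates on the boundary points of least mean curvature.
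\end{abstract}

\section{Introduction}

Lognormal random fields are a standard model for the coefficients of a heterogeneous medium. On a bounded domain $\cS\subset\R^d$, consider
\begin{equation}\label{pde}
\nabla\cdot\{e^{-\sigma\xi(x)}\nabla v(x)\}=p(x)\quad\text{in }\cS,\qquad v=0\quad\text{on }\partial\cS,
\end{equation}
where $\xi$ is a stationary Gaussian field, $\sigma>0$ is fixed, and $p$ is a deterministic force. The medium fails when the gradient exceeds a threshold. We are therefore interested in
\[
w(b)=P(M>b),\qquad M=\max_{x\in\bar\cS}|\nabla v(x)|,\qquad b\to\infty .
\]

The closest earlier work is that of Liu and Zhou \cite{LZ14}. They treat $d=1$, with three times differentiable paths, a monotone covariance, and a force that is constant or whose modulus has a nondegenerate interior maximum. They found that failure occurs at an endpoint or near the maximizer of $|p|$. Their proof starts from the explicit formula for $v'$, and they leave $d\ge2$ open because no such formula exists there.

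The contribution of this paper is a sharp approximation of $w(b)$ for every $d\ge1$, with no condition on the shape of $p$. Already for $d=1$ it weakens the hypotheses of \cite{LZ14} on both $\xi$ and $p$, and it amends one constant (Remark \ref{RemOne}). For $d\ge2$ the orientation of the boundary affects the exponential rate, and its curvature contributes a factor $e^{O(\sqrt{\log b})}$.

The problem belongs to the extreme value theory of Gaussian fields; see \cite{AT,AW,Pit} for suprema and \cite{Liu} for exponential integrals. For elliptic equations, \cite{LZ13} treats a point force in one dimension, and \cite{LLZ} develops importance sampling for failure probabilities. The paper \cite{LLLZ} gives sharp asymptotics in any dimension, but for differentiable functionals and in the small noise limit $\sigma\to0$. We know of no earlier sharp approximation of $w(b)$ for fixed $\sigma$ and $d\ge2$.

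From \cite{LZ14} we take the choice of the excursion level, the expansion of $\xi$ around a peak, and the separation of interior from boundary failure. The description of a Gaussian field near a critical point is classical \cite{Lin,AW}. Two further estimates replace the explicit solution. The first is a stability bound for \eqref{pde} that is uniform in the height of the peak, although the contrast of the coefficient is then exponentially large. The second shows that the limiting half-space problem always has a unique and nondegenerate optimum, located on the boundary. Their proofs use the standard devices of barriers, Stampacchia truncation, the logarithmic transform and Bernstein's gradient method.

Section \ref{SecApp} gives two interpretations of the problem. The theorems are stated in Section \ref{SecMain}, and the main one is proved in Section \ref{SecProof}. The supplemental material contains the remaining proofs.

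\section{Connections and applications}\label{SecApp}

\paragraph{An exit problem.} Near a high peak of $\xi$, equation \eqref{pde} reduces to an equation for the Ornstein--Uhlenbeck process $dX_t=-\Lambda X_t\,dt+\sqrt2\,dB_t$, where $\Lambda$ is the covariance matrix of $\nabla\xi(0)$. The boundary term is governed by the exit time of $X$ from a half-space with normal $n$. Unless $n$ is an eigenvector of $\Lambda$, the process $n\cdot X$ is not Markov and the variables do not separate.

\paragraph{Physical applications.} The gradient in \eqref{pde} is the strain in scalar elasticity, the electric field in electrostatics, and the hydraulic gradient in Darcy flow. For $d=2$ and constant $p$ on a simply connected domain, $v$ is the stress function of a twisted bar with shear modulus $e^{\sigma\xi}$. Theorem \ref{ThmIso} then says that, for an isotropic field, an extreme shear stress occurs where the signed curvature of the cross-section is smallest.

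\section{Main results}\label{SecMain}

\subsection{The theorems}

Write $C(x)=E\xi(0)\xi(x)$. We assume the following.
\begin{itemize}
\item[A1] $\xi$ is a stationary Gaussian field on $\R^d$ with mean zero and variance one.
\item[A2] The paths of $\xi$ are almost surely of class $C^2$.
\item[A3] $C(x)<1$ for $x\ne0$.
\item[A4] $\cS$ is a bounded domain with $C^3$ boundary, $p\in C^2(\bar\cS)$, and $p\not\equiv0$.
\end{itemize}
By A2 the covariance is of class $C^4$, so
\[
C(x)=1-Q(x)+q(x)+o(|x|^4),\qquad Q(x)=\tfrac12x\cdot\Lambda x,
\]
with $q$ a homogeneous quartic polynomial. By A3, $\Lambda$ is positive definite. Let $k=\tr\Lambda$, let $\lambda$ be the largest eigenvalue of $\Lambda$, and let $\Theta$ be the set of unit eigenvectors for $\lambda$. Put
\[
Z=\nabla^2\xi(0)+\xi(0)\Lambda,\qquad \phi_2(y)=q(y)+\tfrac\sigma2\,y\cdot Zy,\qquad \cL=\Delta-\Lambda y\cdot\nabla-k .
\]
Thus $Z$ is a centered Gaussian symmetric matrix. We write $f\lesssim g$ for $f\le\mathrm{const}\cdot g$, and $c$ for a positive constant that may change from line to line.

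\paragraph{Interior constants.} Let $\kappa=e^{-1/2}\sqrt\lambda/k$. Where $p(x)\neq0$, let $\Pi$ be the symmetric matrix solving
\[
k\Pi+\Lambda\Pi+\Pi\Lambda=\nabla^2p(x)/p(x)+\nabla^2\Delta C(0)/k,
\]
and define
\begin{equation}\label{Psi}
\Psi(x,Z)=\tr\Pi+\frac{\sigma\tr Z}{k}-\min_{\theta\in\Theta}\Big\{\frac{\theta\cdot(k\Pi+\sigma Z)\theta}{2\lambda}+\frac{3q(\theta)}{\lambda^2}\Big\},\qquad D(x)=Ee^{\Psi(x,Z)/\sigma^2}.
\end{equation}

\paragraph{Boundary constants.} For a unit vector $n$ and $z\in\R^d$, put $\zeta=-z\cdot n$. Then $z$ lies on the boundary of $\HH=\HH_\zeta=\{y:y\cdot n>-\zeta\}$. Let $U^*$ be the bounded solution of $\cL U^*=-1$ in $\HH$ that vanishes on $\partial\HH$, and set
\[
G_n(z)=e^{-Q(z)}\partial_nU^*(z).
\]
All half-space problems in this paper are well posed by Lemma \ref{LemCell}. The following proposition is the reason that no nondegeneracy hypothesis is needed.

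\begin{proposition}\label{PropHalf}
Let $\Lambda$ be positive definite and let $n$ be a unit vector.
\begin{itemize}
\item[(i)] $\nabla^2\log G_n\le-\Lambda/2$ on $\R^d$. In particular $G_n$ has a unique maximizer $z_n$.
\item[(ii)] $\kappa(n):=G_n(z_n)\ge\sqrt{2/(\pi k)}>5\kappa/4$.
\item[(iii)] For every $\zeta$, the function $W=1-kU^*$ takes values in $(0,1)$ inside $\HH_\zeta$, and
\[
|\nabla(e^{-Q}U^*)|\le\kappa(n)-\frac{1}{40\sqrt k}\,e^{-Q}\,W\log\frac1W\qquad\text{on }\bar\HH_\zeta .
\]
\end{itemize}
\end{proposition}

We also need two corrections to $U^*$. Let $x\in\partial\cS$, let $n=n_x$ be the inward normal, and let $y'$ be the projection of $y$ on $n^\perp$. Near $x$ the domain is $\{x+y:y\cdot n>g(y')\}$, where $g(0)=0$ and $\nabla g(0)=0$. For small $\eps>0$ put
\[
T_\eps(y)=y+\eps^{-1}g(\eps y')n,\qquad\nabla_\eps=\nabla-(\nabla g)(\eps y')\,\partial_n,\qquad\phi_\eps=(-Q+\eps^2\phi_2)\circ T_\eps .
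\]
Choose $U=U_0+\eps U_1+\eps^2U_2$, with each $U_j$ of polynomial growth and zero on $\partial\HH$, so that for every $y\in\HH$
\begin{equation}\label{cell}
\nabla_\eps\cdot(\nabla_\eps U+U\nabla_\eps\phi_\eps)=-p\big(x+\eps\zeta n+\eps T_\eps(y)\big)+o(\eps^2).
\end{equation}
Matching powers of $\eps$ gives $U_0=p(x)U^*$ and then prescribes $\cL U_1$ and $\cL U_2$ in turn. Define vector fields $F_j$, and functions $h_j$ when $p(x)\ne0$, by
\begin{align}
e^{\phi_\eps}(\nabla_\eps U+U\nabla_\eps\phi_\eps)&=F_0+\eps F_1+\eps^2F_2+o(\eps^2),\label{F}\\
\log|F_0+\eps F_1+\eps^2F_2|(z)&=\log\{|p(x)|G_n(z)\}+\eps h_1(x,z)+\eps^2h_2(x,z,Z)+O(\eps^3).\notag
\end{align}
Among these coefficients only $F_2$ and $h_2$ involve $Z$, and they are affine in it. With $\Xi=-\nabla^2\log G_n$, and with everything evaluated at $z=z_n$, set
\[
\alpha(x)=\frac{h_1}{\sigma^{3/2}},\qquad
D_\partial(x)=\sqrt{2\pi\,n\cdot\Xi^{-1}n}\;E\exp\Big\{\frac{h_2+\frac12\nabla_zh_1\cdot\Xi^{-1}\nabla_zh_1}{\sigma^2}\Big\}.
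\]
The functions $D>0$, $D_\partial>0$ and $\alpha$ are continuous where $p\neq0$, and they do not depend on $b$.

\paragraph{The level.} Let
\[
K_0=\kappa\max_{\bar\cS}|p|,\qquad K_\partial=\max_{x\in\partial\cS}\kappa(n_x)|p(x)|,\qquad K=\max(K_0,K_\partial),
\]
and let $u=u(b)$ be the large solution of
\begin{equation}\label{level}
K\,\frac{e^{\sigma u}}{\sqrt{\sigma u}}=b .
\end{equation}
To stay away from the zeros of $p$ we integrate over $\cS_*=\{x\in\cS:\kappa|p(x)|\ge K/2\}$ and $\Sigma_*=\{x\in\partial\cS:\kappa(n_x)|p(x)|\ge K/2\}$. Surface measure $dS$ is counting measure if $d=1$.

\begin{theorem}\label{ThmMain}
Under A1--A4, in every dimension $d\ge1$,
\begin{align}
w(b)\sim\frac{\sqrt{\det\Lambda}}{(2\pi)^{(d+1)/2}}\,e^{-u^2/2}\Big[\,&u^{d-1}\int_{\cS_*}D(x)\Big(\frac{\kappa|p(x)|}{K}\Big)^{u/\sigma}dx\notag\\
+\,&u^{d-2}\int_{\Sigma_*}D_\partial(x)\Big(\frac{\kappa(n_x)|p(x)|}{K}\Big)^{u/\sigma}e^{\alpha(x)\sqrt u}\,dS(x)\Big].\label{main}
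\end{align}
Moreover, let $\nu_b$ be the probability measure on $\bar\cS$ obtained by normalizing the sum of the two measures in the bracket, and let $\hat x$ be a measurably chosen maximizer of $|\nabla v|$. Then $E[\psi(\hat x)\mid M>b]-\int\psi\,d\nu_b\to0$ for every continuous $\psi$.
\end{theorem}

\begin{remark}
Laplace's method evaluates \eqref{main} in the generic cases. If $K_0>K_\partial$ and $|p|$ has a unique and nondegenerate maximizer $x_*$, then
\[
w(b)\sim D(x_*)\Big(\frac{\sigma^d\det\Lambda}{2\pi\det(-\nabla^2\log|p|(x_*))}\Big)^{1/2}u^{d/2-1}e^{-u^2/2}.
\]
If $K_\partial>K_0$ and $\kappa(n_x)|p(x)|$ has a unique and nondegenerate maximizer $x_*$ on $\partial\cS$, then $w(b)$ is asymptotic to a constant times $u^{(d-3)/2}e^{-u^2/2+\alpha(x_*)\sqrt u}$. Ties, plateaus and degenerate maxima are all covered by \eqref{main}. Since $D$ involves fourth derivatives of $C$, the formula has no meaning for fields with infinite fourth spectral moments.
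\end{remark}

\begin{remark}\label{RemOne}
For $d=1$ and $A=C^{(4)}(0)$, the constant in front of $u^{-1/2}e^{-u^2/2}$ is
\[
\Big(\frac{\sigma\lambda|p(x_*)|}{2\pi|p''(x_*)|}\Big)^{1/2}\exp\Big\{\frac1{\sigma^2}\Big(\frac{p''(x_*)}{6\lambda p(x_*)}+\frac{A}{6\lambda^2}-\frac18\Big)\Big\}.
\]
The constant in Theorem 1 of the arXiv version of \cite{LZ14} is smaller. After integration in $z$, its integrand has an extra factor $\exp\{-y^2/(4\sigma\lambda)-y^4/(8\lambda^2)\}$. The cause is that $\xi(x_*)-u$ is replaced there by $0$, whereas it tends to $-y^2/(2\lambda)$ on the relevant scale $\xi'(x_*)=y\sqrt u$. Keeping this value cancels the factor and gives the constant above.
\end{remark}

We next specialize to scalar $\Lambda$, which includes all isotropic fields. After a dilation of space we may take $\Lambda=I$. Let
\[
I_j(\zeta)=\int_0^\infty s^{j-1}e^{-s^2/2+s\zeta}\,ds,\qquad m_j=I_{j+1}/I_j ,
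\]
and let $H(x)=\Delta g(0)$ be the sum of the principal curvatures at $x$. It is positive for a ball in $\R^d$, $d\ge2$.

\begin{theorem}\label{ThmIso}
Assume A1--A4 and $\Lambda=I$. The equation $m_d(\zeta)=\sqrt d$ has a unique root $\zeta_d$, which is positive, and
\begin{gather*}
\kappa=\frac{e^{-1/2}}d,\qquad\kappa(n)=\frac{e^{-\zeta_d^2/2}}{\sqrt d},\qquad z_n=-\zeta_dn,\qquad n\cdot\Xi^{-1}n=\frac1{2\sqrt d\,\zeta_d},\\
\sigma^{3/2}\alpha(x)=\frac{\zeta_d+\sqrt d}{d+1}\,\frac{\partial_np(x)}{p(x)}-c_dH(x),\qquad c_d=\frac{1+\zeta_d^2}{2(\zeta_d+\sqrt d)} .
\end{gather*}
In particular, if $p$ is constant, then
\[
w(b)\sim\frac{u^{d-2}e^{-u^2/2}}{(2\pi)^{(d+1)/2}}\int_{\partial\cS}D_\partial(x)\,e^{-c_d\sigma^{-3/2}H(x)\sqrt u}\,dS(x),
\]
and, given $M>b$, the distance from $\hat x$ to the set of minimizers of $H$ tends to zero in probability.
\end{theorem}

\subsection{Intuition for the approximations}

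Suppose that $\xi$ has a peak of height $t$ at $\tau$. On the scale $\eps=(\sigma t)^{-1/2}$ the coefficient is close to $e^{-\sigma t}e^{Q(y)}$. The substitution $v=-\eps^2e^{\sigma t}e^{-Q}U$ turns \eqref{pde} into $\cL U\approx-p(\tau)$. Far from the boundary the solution is the constant $p(\tau)/k$, which gives $M\approx\kappa|p(\tau)|\eps e^{\sigma t}$. Near the boundary the solution is $p(\tau)U^*$, and the best position of the peak replaces $\kappa$ by $\kappa(n)$. This explains \eqref{level}. A relative change of order $\eps^2$ in $M$ changes the probability by a constant factor, so two correction terms are needed.

For $\Lambda=I$, put $r_d=\kappa(n)/\kappa=\sqrt d\,e^{(1-\zeta_d^2)/2}$. Failure is interior if $\max_{\bar\cS}|p|>r_d\max_{\partial\cS}|p|$, and it is at the boundary under the reverse strict inequality. Numerically $r_1\approx1.47$, which is the ratio found in \cite{LZ14}, while $r_2\approx2.19$ and $r_3\approx2.74$.

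\section{Proof of Theorem \ref{ThmMain}}\label{SecProof}

We write $w(b)$ as an integral over the position and the height of a peak, integrate out the height, and then treat interior and boundary positions separately.

Fix an open ball $\cD\supset\bar\cS$, and let $\cD'=\bar\cD-\bar\cD$. The regression residual
\[
\eta(x)=\xi(x)-C(x)\xi(0)+\nabla C(x)\cdot\Lambda^{-1}\nabla\xi(0)
\]
satisfies $\eta(0)=0$, $\nabla\eta(0)=0$ and $\nabla^2\eta(0)=Z$. Given $\xi(\tau)=t$ and $\nabla\xi(\tau)=0$, the field $\xi(\tau+\cdot)$ has the law of $tC+\eta$. Put $N=\|\eta\|_{C^2(\cD')}$.

The Borell--TIS inequality \cite[Theorem 2.1.1]{AT} states that an almost surely bounded centered Gaussian field $Y$ has $E\sup Y<\infty$ and $P(\sup Y>E\sup Y+r)\le\exp\{-r^2/(2\sup\operatorname{Var}Y)\}$ for $r>0$. Hence $P(N>r)\lesssim e^{-cr^2}$.

For large $t$, set
\[
\eps=(\sigma t)^{-1/2},\qquad\phi(y)=\eps^{-2}\{C(\eps y)-1\}+\sigma\eta(\eps y).
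\]
Call $(t,\eta)$ \emph{regular} if $N\le c_0t$. We have $1-C(x)\ge c|x|^2$ on $\cD'$ and $\nabla^2C\le-cI$ near $0$. We can therefore fix $c_0,\rho_0>0$ so small that every regular pair satisfies, for $\eps y\in\cD'$,
\begin{equation}\label{peak}
\phi(y)\le-c|y|^2,\qquad|\nabla\phi(y)|\lesssim|y|,\qquad|\nabla^2\phi(y)|\lesssim1,\qquad\nabla^2\phi(y)\le-cI\ \text{ if }|y|<\rho_0/\eps .
\end{equation}
For $\tau\in\cD$ let $\Omega=(\cS-\tau)/\eps$. If $\xi(\tau+\cdot)=tC+\eta$, then $v(\tau+\eps y)=-\eps^2e^{\sigma t}V(y)$, where
\begin{equation}\label{V}
\nabla\cdot(e^{-\phi}\nabla V)=-p(\tau+\eps y)\ \text{ in }\Omega,\qquad V=0\ \text{ on }\partial\Omega .
\end{equation}
Thus $M=\eps e^{\sigma t}m$ with $m=m(t,\tau,\eta)=\max|\nabla V|$. By \eqref{level}, $M>b$ is equivalent to
\begin{equation}\label{event}
\sigma(t-u)-\tfrac12\log(t/u)+\log(m/K)>0 .
\end{equation}

\begin{proposition}\label{PropRice}
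With an error $O(e^{-(1+c)u^2/2})$, the probability $w(b)$ equals
\begin{equation}\label{rice}
\frac{1}{(2\pi)^{(d+1)/2}\sqrt{\det\Lambda}}\int_{\cD}\int_{u-\sqrt u}^\infty E\big[\,|\det(t\Lambda-Z)|\,;\ N\le c_0t,\ \eqref{event}\text{ holds}\big]e^{-t^2/2}\,dt\,d\tau .
\end{equation}
The same is true of $E[\psi(\hat x);M>b]$ for bounded $\psi$, with $\psi(\hat x)$ inserted in the expectation.
\end{proposition}

\subsection{Reduction to a Laplace integral}

\subsubsection{Step 1: the gradient near a peak}

Given $\delta_0>0$ and $R\ge1$, we consider two kinds of \emph{sites} $\vartheta$. A boundary site is a pair $(x,\zeta)\in\partial\cS\times[-R,R]$. It corresponds to $\tau=x+\eps\zeta n_x$, and its fields $F_j$ are given by \eqref{F}. An interior site is a point $\tau\in\cS$ at distance at least $\delta_0$ from $\partial\cS$. Its fields are given by \eqref{cell} and \eqref{F} with $\HH=\R^d$, $g=0$, $\zeta=0$ and $x=\tau$. In both cases put
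\[
\Gamma_\eps(\vartheta,Z)=\sup_{\HH}|F_0+\eps F_1+\eps^2F_2|,\qquad\gamma(\vartheta)=\sup_{\HH}|F_0| .
\]
Each $F_j$ is $e^{-Q}$ times a function of polynomial growth. At an interior site $F_0=p(\tau)\nabla e^{-Q}/k$, so $\gamma=\kappa|p(\tau)|$. At a boundary site $\gamma\le\kappa(n_x)|p(x)|$ by Proposition \ref{PropHalf}. Hence $\gamma\le K$.

\begin{proposition}\label{PropExp}
The following hold uniformly over regular pairs with $t$ large.
\begin{itemize}
\item[(a)] For all $\tau\in\cD$, $m\lesssim\exp(-c|\hat x-\tau|^2/\eps^2)$. In particular $m\lesssim1$.
\item[(b)] If $\operatorname{dist}(\tau,\partial\cS)\ge R\eps$, then $\big|m-\kappa|p(\tau)|1_{\cS}(\tau)\big|\lesssim R^{-1}+\eps+\eps^2N$, with a constant independent of $R$.
\item[(c)] For fixed $\delta_0$ and $R$, at every site $|m-\Gamma_\eps|\le\eps^2\varrho(\eps,\eta)$. Here $\varrho\lesssim1+N$, and $\varrho(\eps,\eta)\downarrow0$ as $\eps\downarrow0$ for each $\eta$.
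\end{itemize}
\end{proposition}

\subsubsection{Step 2: localization}

Call a quantity \emph{negligible} if it is $O(e^{-u^2/2-cu})$ for some $c>0$. By Proposition \ref{PropHalf}(ii), $\kappa|p|\le0.8K$ on $\partial\cS$. So $K$ is attained either by $\kappa|p|$ inside $\cS$ or by $\kappa(n_x)|p|$ on $\partial\cS$. By continuity, the right side of \eqref{main} is at least $e^{-u^2/2-o(u)}$. Negligible terms may therefore be added or removed.

Write $t=u+s$ in \eqref{rice}. Since $m\lesssim1$, \eqref{event} forces $s\ge-c_1$ for a constant $c_1\ge1$. The range $s>1$ is negligible. So is the event $N>u^{2/3}$, whose contribution is $O(e^{-u^2/2+c_1u-cu^{4/3}})$. From now on $-c_1\le s\le1$ and $N\le u^{2/3}$.

For fixed $\delta>0$, any region on which $m\le(1-\delta)K$ is negligible, because \eqref{event} then bounds $s$ below by a positive constant. Choose $\delta_0$ so that $\kappa|p|\le0.85K$ within distance $\delta_0$ of $\partial\cS$. Choose $R>1+\max_n|z_n|$ so large that Proposition \ref{PropExp}(b) gives $m\le0.9K$ at every $\tau$ that does not correspond to a site. At the sites, $m=\gamma+o(1)$ uniformly. Hence, for a small fixed $\delta$, only the set
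\[
\mathcal T_\delta=\{\vartheta:\gamma(\vartheta)\ge(1-\delta)K\}
\]
matters. For each $t$, the change of variables $\tau=x+\eps\zeta n_x$ gives $d\tau=(1+o(1))(\sigma u)^{-1/2}d\zeta\,dS(x)$. We write $d\vartheta$ for $(\sigma u)^{-1/2}d\zeta\,dS(x)$ at boundary sites, and for $d\tau$ at interior sites.

\subsubsection{Step 3: integration over the height}

From here to the end of the section, $\eps=(\sigma u)^{-1/2}$. This differs from $(\sigma t)^{-1/2}$ by $O(u^{-3/2})$. Fix $\vartheta\in\mathcal T_\delta$ and $\eta$, and let $\ell=\log(\Gamma_\eps/K)$, so that $|\ell|\le2\delta$ for large $u$. Proposition \ref{PropExp}(c) gives
\[
\log(m/K)=\ell+O(\varrho_u/u),\qquad\varrho_u=\varrho(2\eps,\eta)+u^{-1/2}(1+N).
\]
Let $s_*=-\ell/(\sigma-\frac1{2u})$. Then \eqref{event} holds for $s>s_*+O(\varrho_u/u)$ and fails for $s<s_*-O(\varrho_u/u)$. We have $-us_*-s_*^2/2=u\ell/\sigma+O(\delta)$, and $|\det(t\Lambda-Z)|\sim u^d\det\Lambda$ uniformly. The integral over $t$ is therefore
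\[
\det\Lambda\;u^{d-1}e^{-u^2/2}\,(\Gamma_\eps/K)^{u/\sigma}\exp\{O(\delta)+O(\varrho_u)+o(1)\}.
\]
Because $Z$ enters only through $\eps^2F_2$,
\begin{equation}\label{dom}
u\,|\log\Gamma_\eps(\vartheta,Z)-\log\Gamma_\eps(\vartheta,0)|\lesssim N
\end{equation}
wherever $\gamma$ is bounded away from zero. All exponential moments of $N$ are finite, $\varrho_u\lesssim1+N$, and $\varrho_u\to0$. Dominated convergence thus removes $\varrho_u$ from the expectation, uniformly in $\vartheta$. Up to negligible terms,
\begin{equation}\label{reduced}
w(b)=e^{O(\delta)+o(1)}\frac{\sqrt{\det\Lambda}}{(2\pi)^{(d+1)/2}}\,u^{d-1}e^{-u^2/2}\int_{\mathcal T_\delta}E\big[(\Gamma_\eps/K)^{u/\sigma};N\le u^{2/3}\big]\,d\vartheta .
\end{equation}

\subsection{The interior term}

\begin{lemma}\label{LemInt}
For fixed $Z$, uniformly over the interior sites $\tau\in\cS_*$,
\[
\log\Gamma_\eps(\tau,Z)=\log(\kappa|p(\tau)|)+\eps^2\{\Psi(\tau,Z)+O(|\nabla p(\tau)|^2)+o(1)\},
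\]
where the constant in the $O$-term does not depend on $Z$.
\end{lemma}

As $\delta\to0$, the interior sites in $\mathcal T_\delta$ can accumulate only at interior maximizers of $|p|$. So $|\nabla p|=o_\delta(1)$ on them, where $o_\delta(1)\to0$ as $\delta\to0$. Since $\eps^2u/\sigma=\sigma^{-2}$, Lemma \ref{LemInt} and \eqref{dom} show that the expectation in \eqref{reduced} is
\[
e^{o_\delta(1)+o(1)}D(\tau)(\kappa|p(\tau)|/K)^{u/\sigma}.
\]
Extending the integral to $\cS_*$ is a negligible change. This gives the first term of \eqref{main}.

\subsection{The boundary term}

Let $n=n_x$ and $\zeta_*=-z_n\cdot n$. By Proposition \ref{PropHalf}, the function $(\zeta,y)\mapsto|\nabla(e^{-Q}U^*)(y)|$ attains its maximum $\kappa(n)$ only at $(\zeta_*,z_n)$. Its derivative in $y$ in the direction $n$ is strictly negative there. Indeed, (iii) is an equality at that point, and $W\log(1/W)$ has normal derivative $k\,\partial_nU^*>0$.

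By continuity, compactness and the Gaussian decay of the $F_j$, there is a small $\delta_1>0$ with the following property. If $x\in\Sigma_*$, $|\zeta-\zeta_*|\le\delta_1$, $Z$ is fixed and $\eps$ is small, then $|F_0+\eps F_1+\eps^2F_2|$ is maximal in a small neighborhood of $z_n$, on which it strictly decreases in the direction $n$. Its maximum therefore lies on $\partial\HH_\zeta$, and
\[
\log\Gamma_\eps=\log|p(x)|+\max_{z\cdot n=-\zeta}\Phi_\eps(z)+O(\eps^3),\qquad\Phi_\eps=\log G_n+\eps h_1+\eps^2h_2,
\]
with $z$ restricted to that neighborhood. For small $\delta$, the set $\{x\in\Sigma_*,\,|\zeta-\zeta_*|\le\delta_1\}$ contains all boundary sites of $\mathcal T_\delta$. Its other sites contribute negligibly to \eqref{reduced}, so we integrate over the whole set.

By Proposition \ref{PropHalf}(i), $\Phi_\eps$ is uniformly concave near $z_n$. Its maximizer is $z_\eps=z_n+O(\eps)$, and its maximum is
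\[
\log\kappa(n)+\eps h_1+\eps^2\big(h_2+\tfrac12\nabla_zh_1\cdot\Xi^{-1}\nabla_zh_1\big)+O(\eps^3),
\]
with the coefficients evaluated at $z_n$. The constraint $z\cdot n=z_\eps\cdot n+r$ lowers this value by at least $cr^2$. As $r,\eps\to0$, the loss is $(1+o(1))r^2/(2n\cdot\Xi^{-1}n)$. Since $u/\sigma=(\sigma\eps)^{-2}$, Laplace's method in $\zeta$ and \eqref{dom} give, uniformly in $x\in\Sigma_*$,
\[
\eps\int_{|\zeta-\zeta_*|\le\delta_1}E\big[(\Gamma_\eps/K)^{u/\sigma};N\le u^{2/3}\big]d\zeta\sim\sigma\eps^2D_\partial(x)\Big(\frac{\kappa(n)|p(x)|}K\Big)^{u/\sigma}e^{\alpha(x)\sqrt u}.
\]
As $\sigma\eps^2=1/u$, this gives the second term of \eqref{main}. Letting $u\to\infty$ and then $\delta\to0$ in \eqref{reduced} proves \eqref{main}.

For the statement about $\hat x$, we may assume that $\psi$ is positive and continuous on $\R^d$. When $s\le1$, \eqref{event} bounds $m$ below, so $|\hat x-\tau|\lesssim\eps$ by Proposition \ref{PropExp}(a). Thus $\psi(\hat x)$ is uniformly asymptotic to $\psi(\tau)$ at interior sites and to $\psi(x)$ at boundary sites. The computation above then gives \eqref{main} for $E[\psi(\hat x);M>b]$, with $\psi$ inserted in both integrals. Dividing by $w(b)$ completes the proof. \qed

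\begin{thebibliography}{99}
\bibitem{AT} R. J. Adler and J. E. Taylor. \emph{Random Fields and Geometry}. Springer, 2007.
\bibitem{AAL} D. Armentano, J.-M. Aza\"is and J. R. Le\'on. On a general Kac--Rice formula for the measure of a level set. arXiv:2304.07424.
\bibitem{AW} J.-M. Aza\"is and M. Wschebor. \emph{Level Sets and Extrema of Random Processes and Fields}. Wiley, 2009.
\bibitem{GT} D. Gilbarg and N. S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.
\bibitem{KS} D. Kinderlehrer and G. Stampacchia. \emph{An Introduction to Variational Inequalities and Their Applications}. Academic Press, 1980.
\bibitem{LLLZ} X. Li, J. Liu, J. Lu and X. Zhou. Moderate deviation for random elliptic PDEs with small noise. arXiv:1703.05285.
\bibitem{Lin} G. Lindgren. Local maxima of Gaussian fields. \emph{Ark. Mat.} 10, 1972.
\bibitem{Liu} J. Liu. Tail approximations of integrals of Gaussian random fields. \emph{Ann. Probab.} 40, 2012.
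\bibitem{LLZ} J. Liu, J. Lu and X. Zhou. Efficient rare event simulation for failure problems in random media. \emph{SIAM J. Sci. Comput.} 37, 2015. arXiv:1404.4225.
\bibitem{LZ13} J. Liu and X. Zhou. On the failure probability of one dimensional random material under delta external force. \emph{Commun. Math. Sci.} 11, 2013.
\bibitem{LZ14} J. Liu and X. Zhou. Extreme analysis of a random ordinary differential equation. \emph{J. Appl. Probab.} 51:1021--1036, 2014. Preprint version, under a longer title: arXiv:1309.3851.
\bibitem{Pit} V. I. Piterbarg. \emph{Asymptotic Methods in the Theory of Gaussian Processes and Fields}. AMS, 1996.
\end{thebibliography}

\appendix
\bigskip
\begin{center}{\Large\bf Supplemental Material}\end{center}

\section{Proof of Theorem \ref{ThmIso}}

Differentiation and integration by parts give $I_j'=I_{j+1}$ and $I_{j+2}=\zeta I_{j+1}+jI_j$. Hence
\[
m_{j+1}=\zeta+j/m_j,\qquad m_j'=\zeta m_j+j-m_j^2 .
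\]
Also $m_j'=(\log I_j)''>0$, because it is a variance. Let $P_j(y')$ be a Hermite polynomial of degree $j$, meaning that $\Delta P_j-y'\cdot\nabla P_j=-jP_j$. Then
\begin{equation}\label{hermite}
P_j(y')\,I_{d+j}(-y\cdot n)/I_{d+j}(\zeta)
\end{equation}
is annihilated by $\cL$ and has polynomial growth in $\HH$. On $\partial\HH$ it equals $P_j$, and its normal derivative is $-m_{d+j}(\zeta)P_j$.

Taking $j=0$ gives $U^*=\{1-I_d(-y\cdot n)/I_d(\zeta)\}/d$ and $G_n(z)=e^{-(|z'|^2+\zeta^2)/2}m_d(\zeta)/d$. Thus $\partial_\zeta\log G_n=d/m_d-m_d$. The maximizer has $z'=0$ and $m_d(\zeta)=\sqrt d$, and this root is unique because $m_d$ increases. At the root $m_d'=\zeta_d\sqrt d$. So $\zeta_d>0$ and $\partial_\zeta^2\log G_n=-2\sqrt d\,\zeta_d$. This proves the first four formulas.

To find $h_1$, let $g_2$ be the quadratic part of $g$. Extended by its explicit formula, $U_0$ solves $\cL U_0=-p(x)$ on all of $\R^d$. Hence $U_0\circ T_\eps=U_0+\eps g_2\partial_nU_0+O(\eps^2)$ solves \eqref{cell} to first order for the constant force $p(x)$. It follows that $\tilde U=U_1-g_2\partial_nU_0$ satisfies
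\[
\cL\tilde U=-\nabla p(x)\cdot(y+\zeta n)\ \text{ in }\HH,\qquad\tilde U=-p(x)\,g_2\,m_d/d\ \text{ on }\partial\HH .
\]
A particular solution of the equation is $\nabla p\cdot y/(d+1)+\zeta\,\partial_np/d$. The function $g_2-H/2$ is a Hermite polynomial of degree two. Correcting the boundary values by \eqref{hermite}, we find at $y=-\zeta n$
\[
\partial_nU_1=\partial_n\tilde U=\frac{\partial_np}{d+1}\Big(1+\frac{\zeta m_d}d\Big)-\frac{p\,m_d}{d}\,\frac H2\,(m_{d+2}-m_d).
\]
At this point $U=0$, $\nabla_\eps=\nabla$ and $\phi_\eps=-\zeta^2/2+O(\eps^2)$. Therefore
\[
h_1=\frac{\partial_nU_1}{\partial_nU_0}=\frac{m_{d+1}}{d+1}\,\frac{\partial_np}p-\frac H2(m_{d+2}-m_d).
\]
At $\zeta_d$ the recursion gives $m_{d+1}=\zeta_d+\sqrt d$ and $m_{d+2}-m_d=2c_d$, which is the formula for $\alpha$. For constant $p$ we have $K=K_\partial>K_0$, and the remaining claims follow from Theorem \ref{ThmMain}. \qed

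\section{Proofs of the propositions}

We use the following local estimate. Let $Y\in W^{2,s}(\cS)$ for some $s>\max(d,2)$, with $Y=0$ on $\partial\cS$. For $x\in\bar\cS$ and $0<r\le r_0(\cS)$,
\begin{equation}\label{grad}
|\nabla Y(x)|\lesssim r\sup_{B(x,r)\cap\cS}|\Delta Y|+r^{-1}\sup_{B(x,r)\cap\cS}|Y| .
\end{equation}
This is the interior or boundary $W^{2,s}$ estimate \cite[Theorems 9.11 and 9.13]{GT} on a rescaled ball, followed by Sobolev embedding. By scaling it holds in $\Omega$ with the same constant for $r\le r_0/\eps$. The solutions of \eqref{pde} and \eqref{V} lie in $W^{2,s}$ for all finite $s$ \cite[Theorem 9.15]{GT}. We also need three lemmas, which are proved in Section \ref{SecLem}.

\begin{lemma}\label{LemCell}
On a half-space or on $\R^d$, the comparison principle for $\cL$ holds among functions of polynomial growth. If $f$ and all its derivatives have polynomial growth, then $\cL U=f$ has a unique solution of polynomial growth with zero boundary values, and all its derivatives have polynomial growth. If $f$ depends smoothly on $(n,\zeta)$, with locally uniform bounds of this kind, then so does $U$.
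\end{lemma}

\begin{lemma}\label{LemFar}
Let $B$ be a ball or the empty set. Let $a$ be continuous and positive on $\bar\cS$, with $a\ge a_0>0$ on $\cS\setminus B$. Suppose that $Y\in H^1(\cS)$, that $Y\le0$ on $\partial\cS$, and that $-\nabla\cdot(a\nabla Y)\le1_{\cS\setminus B}$. Then $Y\lesssim1/a_0$ on all of $\cS$, with a constant depending only on $\cS$.
\end{lemma}

\begin{lemma}\label{LemStab}
Fix $j\ge0$, and suppose that \eqref{peak} holds with $\eps$ small. Let $Y\in W^{2,s}(\Omega)$ vanish on $\partial\Omega$ and satisfy $|\nabla\cdot(e^{-\phi}\nabla Y)|\le(1+|y|^2)^j$. If $|\nabla Y|$ is maximal at $y_0$, then $|\nabla Y(y_0)|\lesssim e^{-c|y_0|^2}$, uniformly in $\eps$, $\tau$ and $\phi$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{PropHalf}]
The dilation $y\mapsto\sqrt k\,y$ reduces the statement to $k=1$, and then $\Lambda\le I$. Write $\|y\|^2=y\cdot\Lambda y$, so that $|\Lambda y|\le\|y\|$. Let $J(z)=\partial_nU^*(z)$, where $U^*$ belongs to the half-space through $z$.

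The function $W=1-U^*$ solves $\cL W=0$ and equals one on $\partial\HH$. By the strong maximum principle and Hopf's lemma, $0<W<1$ inside $\HH$ and $J>0$. Put $f=-\log W$ and $r=|\nabla f|$. Then $\nabla f=Jn$ on $\partial\HH$, and
\[
\Delta f-r^2-\Lambda y\cdot\nabla f+1=0 .
\]
With $\cM=\Delta-(\Lambda y+2\nabla f)\cdot\nabla$, this gives
\begin{equation}\label{Mf}
\cM f=-(1+r^2),\qquad\cM\nabla f=\Lambda\nabla f .
\end{equation}

\emph{Step 1: proof of (i).} Take the function $f$ of the half-space through $z+h$, evaluate it at $y+h$, and call the result $f^h(y)$. It solves $\cN_h(f^h)=0$ in $\HH$, where
\[
\cN_h(\varphi)=\Delta\varphi-|\nabla\varphi|^2-\Lambda(y+h)\cdot\nabla\varphi+1 .
\]
If $\varphi\ge0$ and $\cN_h(\varphi)\le0$, then $e^{-\varphi}$ is a subsolution, bounded by one, of the linear equation for $e^{-f^h}$. Hence $f^h\le\varphi$. We apply this twice.

For $a=e^{|\Lambda h|/2}$ we have $2(a-1)/\sqrt a=4\sinh(|\Lambda h|/4)\ge|\Lambda h|$. Therefore
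\[
\cN_h(af)=-(a-1)(1+ar^2)-a\Lambda h\cdot\nabla f\le0,
\]
and $f^h\le af$. It follows that $\dot f=\partial_sf^{sh}|_{s=0}$ satisfies $|\dot f|\le|\Lambda h|f/2$. Differentiating the equation gives $\cM\dot f=\Lambda h\cdot\nabla f$.

Now let $\psi=\dot f+|\Lambda h|^2f/4$. Then $f+\psi\ge0$, and by \eqref{Mf}
\[
\cN_h(f+\psi)=-|\nabla\psi+\Lambda h/2|^2-|\Lambda h|^2r^2/4\le0 .
\]
So $f^h\le f+\psi$. Taking normal derivatives at $z$ in these bounds yields
\begin{equation}\label{Jbounds}
|\nabla J(z)\cdot h|\le\tfrac12J(z)\|h\|,\qquad J(z+h)\le J(z)+\nabla J(z)\cdot h+\tfrac14J(z)\|h\|^2 .
\end{equation}
Thus $\nabla^2\log J\le\nabla^2J/J\le\Lambda/2$. Since $\log G_n=\log J-Q$, this proves (i).

\emph{Step 2: proof of (ii).} Take $z=0$. Start the process $X$ of Section \ref{SecApp} at $sn$, $s>0$. By the Feynman--Kac formula,
\[
U^*(sn)=\int_0^\infty e^{-t}P(n\cdot X>0\text{ on }[0,t])\,dt .
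\]
Let $\lambda_i\in(0,1]$ be the eigenvalues of $\Lambda$, and let $n_i$ be the coordinates of $n$ in an orthonormal eigenbasis. The process $n\cdot X$ has mean $s\sum n_i^2e^{-\lambda_it}$ and covariance $\sum n_i^2R_{\lambda_i}(t',t)$, where $R_l(t',t)=2e^{-lt}\sinh(lt')/l$ for $t'\le t$. The four quantities
\[
\frac{R_l(t',t)}{R_l(t',t')}=e^{-l(t-t')},\qquad\frac{R_l(t',t)}{R_l(t,t)}=\frac{\sinh lt'}{\sinh lt},\qquad e^{-lt},\qquad\frac{e^{-lt}}{R_l(t,t)}=\frac l{2\sinh lt}
\]
are nonincreasing in $l$. So the corresponding quantities for the mixture are at least their values at $l=1$. Multiplying the first two shows that the correlations of $n\cdot X$ dominate those of the one-dimensional process with $\Lambda=1$. Multiplying the last two shows the same for the ratio of the mean to the standard deviation.

Slepian's inequality \cite[Section 2.2]{AT} states that $P(Y_i\le y_i\text{ for all }i)$, for a centered Gaussian vector with unit variances, is nondecreasing in the correlations. Apply it on finite sets of times and pass to the limit. We find that $U^*(sn)$ is at least the one-dimensional solution $1-I_1(-s)/I_1(0)$. Hence
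\begin{equation}\label{Jzero}
\kappa(n)\ge J(0)\ge I_2(0)/I_1(0)=\sqrt{2/\pi}.
\end{equation}
Since $\kappa\le e^{-1/2}$, this proves (ii).

\emph{Step 3: a bound for $\nabla f$.} Put $J_*=J(z_n)$ and $\rho=\|z_n\|$. At the maximizer $\nabla J=J_*\Lambda z_n$. The first inequality of \eqref{Jbounds}, with $h=z_n$, gives $\rho\le1/2$. The second gives
\[
J(y)\le\bar J(y):=J_*\{1+\Lambda z_n\cdot(y-z_n)+\tfrac14\|y-z_n\|^2\}=J_0+J_*\|\mu\|^2,
\]
where $\mu=(y+z_n)/2$ and $J_0=J_*(1-\rho^2)$. Taking $y=0$ and using \eqref{Jzero},
\begin{equation}\label{Jstar}
J_*(1-\tfrac34\rho^2)\ge\sqrt{2/\pi},\qquad J_0\ge\tfrac{12}{13}\sqrt{2/\pi}>0.73 .
\end{equation}
We claim that, in every half-space $\HH_\zeta$,
\begin{equation}\label{bern}
r\le\bar J+0.44\,J_*f .
\end{equation}

First, $r\lesssim1+|y|$. Indeed, gradient estimates on balls of radius $1/(1+|y|)$ give $|\nabla W|\lesssim1+|y|$. So $W\ge1/2$ within distance $c/(1+|y|)$ of the boundary. At larger distances, Harnack's inequality and the interior gradient estimate give $|\nabla W|\lesssim(1+|y|)W$.

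Thus $r-\bar J-0.44J_*f$ tends to $-\infty$ at infinity, and it is nonpositive on $\partial\HH$. Suppose that it has a positive maximum. At that point $r>\bar J\ge J_0$. Let $e=\nabla f/r$. By \eqref{Mf} and the convexity of the norm, $\cM r\ge r\|e\|^2$. Also $\nabla\bar J=J_*\Lambda\mu$, $\Delta\bar J=J_*/2$, $y=2\mu-z_n$ and $|\Lambda z_n|\le1/2$. The maximum condition therefore gives
\[
r\|e\|^2+0.44J_*(1+r^2)\le\cM\bar J\le J_*\big\{\tfrac12-2|\Lambda\mu|^2+\tfrac12|\Lambda\mu|+2r|e\cdot\Lambda\mu|\big\}.
\]
Split the coefficient of the last term as $2=\frac65+\frac45$. Since $J_*\|\mu\|^2\le r-J_0$,
\[
\tfrac65J_*r|e\cdot\Lambda\mu|\le r\|e\|^2+\tfrac9{25}J_*^2r\|\mu\|^2\le r\|e\|^2+\tfrac9{25}J_*r(r-J_0).
\]
In the other part use $|e\cdot\Lambda\mu|\le|\Lambda\mu|$, and then maximize over $|\Lambda\mu|$. The result is
\[
0.44(1+r^2)\le\tfrac12+\tfrac9{25}r(r-J_0)+\tfrac18\big(\tfrac12+\tfrac45r\big)^2=\tfrac{17}{32}+0.44r^2-(0.36J_0-0.1)r .
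\]
Since $r>J_0>0.73$, the right side is less than $0.42+0.44r^2$. This contradiction proves \eqref{bern}.

\emph{Step 4: proof of (iii).} Put $s=\|y\|$, $\nu=s-\rho$ and $\beta=e^{(s^2-\rho^2)/2}-s/J_*$. We have
\[
\kappa(n)e^{Q(y)}=J_*e^{(s^2-\rho^2)/2}\ge J_*\{1+\Lambda z_n\cdot(y-z_n)+\tfrac12\|y-z_n\|^2\}\ge\bar J+J_*\nu^2/4 .
\]
Moreover $e^Q\nabla(e^{-Q}U^*)=W\nabla f-(1-W)\Lambda y$. Together with \eqref{bern}, this gives
\begin{equation}\label{gap}
e^Q\{\kappa(n)-|\nabla(e^{-Q}U^*)|\}\ge J_*W\{\nu^2/4-0.44f+(e^f-1)\beta\}.
\end{equation}

We need two lower bounds for $\beta$. The convex function $e^{s^2/2}-s\sqrt{\pi/2}$ has minimum $0.369\ldots$, attained at $s=0.863\ldots$. So \eqref{Jzero} gives
\[
\beta=e^{-\rho^2/2}\{e^{s^2/2}-s/\kappa(n)\}\ge0.369\,e^{-1/8}>0.32 .
\]
Next, $1/J_*\le\iota:=1.26(1-\frac34\rho^2)$ by \eqref{Jstar}. Hence $\beta\ge1+\rho\nu+\nu^2/2-\iota(\rho+\nu)$. Minimizing over $\nu$, and using $\rho\le1/2$,
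\[
\beta+0.4\nu\ge1-\tfrac12(\iota-0.4)^2-0.4\rho-\tfrac12\rho^2\ge0.63-0.4\rho+0.2\rho^2\ge0.48 .
\]
Therefore $(e^f-1)\beta\ge f\beta+f^2\beta/2\ge0.48f-0.4\nu f+0.16f^2$. The brace on the right of \eqref{gap} is thus at least $(\nu/2-0.4f)^2+0.04f$. Since $0.04J_*>1/40$, this proves (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropRice}]
Call a quantity \emph{small} if it is $O(e^{-(1+c)u^2/2})$. Lemma \ref{LemFar} with $B=\emptyset$ gives $|v|\lesssim e^{\sigma\max\xi}$, where maxima are over $\bar\cS$. We have $\Delta v=\sigma\nabla\xi\cdot\nabla v+e^{\sigma\xi}p$. So \eqref{grad} with $r=c/(1+\max|\nabla\xi|)$ gives
\[
M\lesssim(1+\max|\nabla\xi|)\,e^{\sigma\max\xi}.
\]
By Borell--TIS, $P(\max|\nabla\xi|>u^2)$ is small. Outside this event, $M>b$ implies $\max\xi\ge u-\sqrt u$ for large $u$.

By A3, the variance of $\xi(x)+\xi(x')$ on $\bar\cS\times\partial\cD$ is at most $4-c$. By Borell--TIS again, the probability that $\xi$ reaches $u-\sqrt u$ on both $\bar\cS$ and $\partial\cD$ is small. So, outside an event of small probability, $M>b$ implies that $\xi$ has a critical point in $\cD$ of height at least $u-\sqrt u$.

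The field $\nabla\xi$ is of class $C^1$ and has a bounded density. Hence all critical points are almost surely nondegenerate \cite[Proposition \emph{Bulinskaya-type Lemma}, Section 2]{AAL}. The weighted Kac--Rice formula \cite[Theorem 6.4]{AW} then gives
\[
E\sum_{\tau\in\cD:\,\nabla\xi(\tau)=0}\omega(\tau,\xi)=\frac1{\sqrt{(2\pi)^d\det\Lambda}}\int_{\cD}E\big[|\det\nabla^2\xi(\tau)|\,\omega(\tau,\xi)\,\big|\,\nabla\xi(\tau)=0\big]d\tau
\]
for bounded weights that are continuous in $\tau$ and in $\xi(\tau+\cdot)\in C^2(\cD')$. Both sides define finite measures, so the formula extends to bounded Borel weights.

Call a critical point $\tau$ of height at least $u-\sqrt u$ regular if the pair $(\xi(\tau),\xi(\tau+\cdot)-\xi(\tau)C)$ is regular. The expected number of such points that are not regular is at most a constant times
\[
\int_{u-\sqrt u}^\infty E[(t+N)^d;N>c_0t]\,e^{-t^2/2}dt,
\]
which is small. By \eqref{peak}, a regular critical point is the strict maximizer of $\xi$ on $\bar\cD$, so there is at most one. Up to a small error, $w(b)$ is thus the expectation of $1_{\{M>b\}}$ times the number of regular critical points. By the Kac--Rice formula this is \eqref{rice}. A bounded factor $\psi(\hat x)$ does not affect the argument.
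\end{proof}

\begin{proof}[Proof of Proposition \ref{PropExp}]
Part (a) is Lemma \ref{LemStab} applied to \eqref{V}. For the other parts we compare $V$ with $e^\phi\hat U$, where $\hat U$ vanishes on $\partial\Omega$. We have
\[
\nabla\cdot\{e^{-\phi}\nabla(e^\phi\hat U-V)\}=\mathcal R:=\nabla\cdot(\nabla\hat U+\hat U\nabla\phi)+p(\tau+\eps y).
\]
By Lemma \ref{LemStab}, a bound $|\mathcal R|\le\beta(1+|y|^2)^j$ implies $\big|m-\max|\nabla(e^\phi\hat U)|\big|\lesssim\beta$.

Let $\omega$ be a bounded, nondecreasing, concave modulus of continuity for $\nabla^4C$, $\nabla^2p$, $\nabla^2\eta$ and the third derivatives of the boundary charts $g$. We can choose it measurably in $\eta$ with $\omega\lesssim1+N$. Put $\varrho_0=\omega(\eps)+\eps(1+N)$. Since $\omega(\eps|y|)\le(1+|y|)\omega(\eps)$, Taylor's formula gives
\begin{equation}\label{taylor}
|\nabla^i(\phi+Q-\eps^2\phi_2)(y)|\lesssim\eps^2\varrho_0(1+|y|)^5,\qquad i=0,1,2,\quad\eps y\in\cD'.
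\end{equation}
Let $\chi$ be a smooth cutoff, equal to one on $B(0,1/2)$ and supported in $B(0,1)$.

(b) If $\tau\notin\cS$, then $|y|\ge R$ on $\Omega$. The choice $\hat U=0$ gives $|\mathcal R|\lesssim|y|/R$. If $\tau\in\cS$, take $\hat U=\chi(y/R)p(\tau)/k$. For $|y|\le R/2$,
\[
\mathcal R=p(\tau)(\Delta\phi+k)/k+p(\tau+\eps y)-p(\tau)=O\big((\eps+\eps^2N)(1+|y|^2)\big).
\]
For $|y|\ge R/2$, \eqref{peak} gives $|\mathcal R|\lesssim1\lesssim|y|/R$. By \eqref{peak} and \eqref{taylor}, $\nabla(e^\phi\hat U)$ differs from $p(\tau)\nabla e^{-Q}/k$ by $O(R^{-1}+\eps^2(1+N))$, uniformly on $\R^d$. The latter field has maximal length $\kappa|p(\tau)|$.

(c) Let $U=U_0+\eps U_1+\eps^2U_2$ be as in \eqref{cell}, with $T_\eps$ the identity at an interior site. Fix $\rho_1<\delta_0$ small compared with the size of the boundary charts. On $|y|<\rho_1/\eps$, the map $T_\eps$ carries $\HH$ onto the corresponding part of $\Omega$, and it transforms $\nabla$ into $\nabla_\eps$. Define $\hat U$ by $\hat U\circ T_\eps=\chi(\eps y/\rho_1)U$ there, and by zero elsewhere.

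Where the cutoff equals one, $\mathcal R\circ T_\eps$ is a polynomial in the following quantities: the derivatives of $U$, the derivatives of $\phi$ at $T_\eps y$, the value $p(\tau+\eps T_\eps y)$, $\nabla g(\eps y')$ and $\eps\nabla^2g(\eps y')$. Expand each of them to order $\eps^2$. By \eqref{taylor}, A4 and Lemma \ref{LemCell}, the coefficients have polynomial growth, and the remainders are $O(\eps^2\varrho_0(1+|y|^2)^j)$ for a fixed $j$. The terms of orders $1$, $\eps$ and $\eps^2$ cancel by \eqref{cell}. The higher products obey the same remainder bound, because $\eps^2N\lesssim1$.

On the rest of $\Omega$ we have $|y|\ge c/\eps$ and $\mathcal R$ is polynomially bounded. Multiplying that bound by $(\eps|y|/c)^3$ gives the same estimate with a larger $j$. Hence
\[
\big|m-\max|\nabla(e^\phi\hat U)|\big|\lesssim\eps^2\varrho_0 .
\]

The same expansion applies to $\nabla(e^\phi\hat U)=e^\phi(\nabla\hat U+\hat U\nabla\phi)$. Both $e^{\phi\circ T_\eps}$ and $e^{-Q}$ are $O(e^{-c|y|^2})$, which absorbs the polynomial factors. Where the cutoff equals one, this field, composed with $T_\eps$, is therefore $F_0+\eps F_1+\eps^2F_2+O(\eps^2\varrho_0)$. Elsewhere both fields are $O(e^{-c/\eps^2})$. This proves (c), with $\varrho$ a constant multiple of $\varrho_0$.
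\end{proof}

\section{Proofs of the lemmas}\label{SecLem}

\begin{proof}[Proof of Lemma \ref{LemInt}]
Evaluate $p$ and its derivatives at $\tau$. The equations \eqref{cell} are
\[
\cL U_0=-p,\qquad\cL U_1=-\nabla p\cdot y,\qquad\cL U_2=-\tfrac12y\cdot\nabla^2p\,y-\nabla\cdot(U_0\nabla\phi_2).
\]
Since $\Delta\phi_2=\frac12y\cdot\nabla^2\Delta C(0)y+\sigma\tr Z$, their solutions are
\[
U_0=\frac pk,\qquad U_1=y\cdot(kI+\Lambda)^{-1}\nabla p,\qquad U_2=p\Big(\frac{y\cdot\Pi y}2+\frac{\tr\Pi}k+\frac{\sigma\tr Z}{k^2}\Big).
\]
Thus $F_j=(p/k)\nabla(e^{-Q}f_j)$, with $f_0=1$, $f_1=kU_1/p$ and $f_2=\phi_2+kU_2/p$.

Write $\Lambda^{1/2}y=re$ with $|e|=1$. Then $|F_0|=(|p|/k)\,re^{-r^2/2}\sqrt{e\cdot\Lambda e}$. So $|F_0|$ is maximal exactly on $\mathcal Y=\lambda^{-1/2}\Theta$, and at a small distance $s$ from $\mathcal Y$ its logarithm is lower by at least $cs^2$. On $\mathcal Y$ we have $\Lambda y=\lambda y$ and $|\Lambda y|^2=\lambda$, so
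\[
F_j\cdot F_0/|F_0|^2=f_j-y\cdot\nabla f_j .
\]
For $j=1$ this vanishes, because $f_1$ is linear. For $j=2$, Euler's identity shows that its maximum over $\mathcal Y$ is $\Psi(\tau,Z)$. Near $\mathcal Y$ we therefore have
\[
\log|F_0+\eps F_1+\eps^2F_2|=\log|F_0|+O(\eps s|\nabla p|)+\eps^2\Big\{\frac{F_2\cdot F_0}{|F_0|^2}+O(|\nabla p|^2)\Big\}+O(\eps^3).
\]
Evaluation on $\mathcal Y$ gives the lower bound. For the upper bound, the maximizers approach $\mathcal Y$ as $\eps\to0$, and $-cs^2+O(\eps s|\nabla p|)\lesssim\eps^2|\nabla p|^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemCell}]
Let $\varpi_j=(A_j+|y|^2)^j$. For $A_j$ large, $\cL\varpi_j\le-k\varpi_j/2$. Subtracting a small multiple of $\varpi_j$ with $j$ large reduces the comparison principle to the one on bounded sets. This also gives uniqueness.

If $|f|\lesssim\varpi_j$, the solutions on an exhausting sequence of bounded domains are $O(\varpi_j)$, and a subsequence converges to a solution. On balls or half-balls of radius $1/(1+|y|)$ the rescaled operator has bounded smooth coefficients. Schauder estimates \cite[Chapter 6]{GT} then bound each derivative polynomially.

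Finally, move $\HH$ to a fixed half-space by a rigid motion. The parameters enter the operator only through the drift, which is affine in $y$. Difference quotients in the parameters thus solve equations of the same type, with uniform polynomial bounds. They converge by compactness and uniqueness, and iteration gives smoothness.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemFar}]
Extend $f\in H^1_0(\cS)$ by zero. From a point $x\notin B$, at least half of all rays miss $B$. Integrating along them and averaging gives
\[
|f(x)|\lesssim\int_{\cS\setminus B}|\nabla f(x')|\,|x-x'|^{1-d}dx'.
\]
By Young's inequality there is an $s>2$ with $\|f\|_{L^s(\cS\setminus B)}\lesssim\|\nabla f\|_{L^2(\cS\setminus B)}$, with a constant independent of $B$.

For $l\ge0$ take $f=(Y-l)_+$, and let $\mu(l)$ be the measure of $\{Y>l\}\setminus B$. Testing the differential inequality with $f$ gives
\begin{equation}\label{test}
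a_0\|\nabla f\|^2_{L^2(\cS\setminus B)}\le\int_{\cS}a|\nabla f|^2\le\int_{\cS\setminus B}f\le\|f\|_{L^s(\cS\setminus B)}\,\mu(l)^{1-1/s}.
\end{equation}
It follows that $\mu(l')\lesssim\{a_0(l'-l)\}^{-s}\mu(l)^{s-1}$ for $l'>l$. Since $s-1>1$, Stampacchia's iteration lemma \cite[Chapter II, Lemma B.1]{KS} gives $\mu(l)=0$ for some $l\lesssim1/a_0$. For this $l$, \eqref{test} gives $\int_{\cS}a|\nabla f|^2=0$. So $Y\le l$ on all of $\cS$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemStab}]
Let $\varpi=(A+|y|^2)^j$ and $B=\{|y|<\rho_0/\eps\}$. Then
\[
\nabla\cdot\{e^{-\phi}\nabla(e^\phi\varpi)\}=\Delta\varpi+\nabla\phi\cdot\nabla\varpi+\varpi\Delta\phi .
\]
On $B$, \eqref{peak} gives $y\cdot\nabla\phi\le0$ and $\Delta\phi\le-c$. For a large fixed $A$, the right side is therefore at most $-c\varpi/2$ on $B$. On $\Omega\setminus B$ it is $O(\eps^{-2j})$.

Hence $Y_\pm=\pm Y-(2/c)e^\phi\varpi$ is nonpositive on $\partial\Omega$ and satisfies $-\nabla\cdot(e^{-\phi}\nabla Y_\pm)\lesssim\eps^{-2j}1_{\Omega\setminus B}$. Outside $B$ we have $e^{-\phi}\ge e^{c/\eps^2}$. Lemma \ref{LemFar}, applied in the original variables, gives $Y_\pm\lesssim\eps^{-2j-2}e^{-c/\eps^2}$. Since $|y|\lesssim1/\eps$ on $\Omega$, we conclude that
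\[
|Y(y)|\lesssim e^{-c|y|^2}.
\]
The equation and \eqref{peak} also give $|\Delta Y|\lesssim|y|\,|\nabla Y|+e^{-c|y|^2}$. Apply \eqref{grad} at $y_0$ with $r=c'/(1+|y_0|)$. For a small fixed $c'$, the term containing $\nabla Y$ on the right is at most $|\nabla Y(y_0)|/2$. The remaining terms are $O(e^{-c|y_0|^2})$, which proves the lemma.
\end{proof}

\end{document}
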